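\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Gradient Estimates for Interacting Bessel Processes\\ with Attraction or Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the system of Andres and von Renesse, in which $N$ particles on an interval interact with their nearest neighbors through a logarithmic potential and reflection. It is repulsive if its Bessel dimension $\delta$ is at least one, and attractive otherwise. An exponential Lipschitz estimate for its semigroup was known in the repulsive case.

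For every $N$ and every $\delta>0$ we prove the pointwise bound $|\nabla P_tf|\le Ce^{-\lambda t}P_t|\nabla f|$, where $\lambda$ is the spectral gap. We show that $8\delta\le\lambda\le12\delta$, and that both constants are optimal. The semigroup smooths to $C^{2,\alpha}$ up to the boundary, multiple collisions included. In the attractive case the prefactor $C$ cannot be dropped, and in the scaling of the Wasserstein diffusion it cannot be bounded in $N$.

The proof rests on a sharp Gaussian Poincar\'e inequality on the tangent cones of the state space.
\end{abstract}

\section{Introduction and Main Results}

Gradient estimates for a diffusion semigroup are usually derived from a lower curvature bound, and on a manifold the two are equivalent \cite{vRS05}. If one allows a constant prefactor, such estimates may survive when the curvature is unbounded below. The best known example is the Heisenberg group, treated by Driver and Melcher \cite{DM} and H.-Q.~Li \cite{Li}.

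\smallskip
We show that the same happens for a particle system with singular attraction. Let $N\ge1$, $\beta>0$ and $\delta=\beta/(N+1)$. On the closed simplex
\[
\Sigma=\{x\in\R^N:\ 0\le x^1\le\dots\le x^N\le1\}
\]
define the gaps $y_i(x)=x^{i+1}-x^i$, $0\le i\le N$, where $x^0=0$ and $x^{N+1}=1$, and the probability measure
\[
q(dx)=q(x)\,dx=\frac{\Gamma(\beta)}{\Gamma(\delta)^{N+1}}\prod_{i=0}^Ny_i(x)^{\delta-1}\,dx .
\]
Let $(P_t)$ be the semigroup and $(X_t)$ the diffusion associated with the closure in $L^2(q)$ of
\[
\E(f,f)=\int_\Sigma|\nabla f|^2\,dq,\qquad f\in C^\infty(\Sigma).
\]
In terms of the constant vectors $a_i=\nabla y_i$, the generator extends
\[
Lf=\Delta f+(\delta-1)\sum_{i=0}^N\frac{\la a_i,\nabla f\ra}{y_i}
\]
on the space $C^2_{Neu}$ of all $f\in C^2(\Sigma)$ with $\la a_i,\nabla f\ra=0$ on $\{y_i=0\}$ for every $i$. Thus $X$ is a system of coupled Bessel processes of dimension $\delta$. For fixed $\beta$ and $N\to\infty$, and with time accelerated by the factor $N$, it approximates the Wasserstein diffusion of \cite{vRS09}, under a Markov uniqueness assumption \cite{AvR10}.

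\smallskip
The main theorem of Andres and von Renesse \cite[Theorem 1.1]{AvR09} says that $(P_t)$ is a Feller semigroup and that, \emph{for $\delta\ge1$},
\begin{equation}\label{old}
\Lip(P_tf)\le e^{-(\delta-1)k_Nt}\Lip(f).
\end{equation}
Their proof gives $k_N=4\sin^2\frac{\pi}{2N+2}$. The published version \cite{AvR12} adds the strong Feller property, with the gradient estimate still confined to the repulsive case. For $\delta<1$ their method yields H\"older continuity with an unspecified exponent. Our main result covers the whole range of parameters. We denote by $\lambda$ the spectral gap of $\E$.

\begin{theorem}\label{main}
For all $N\ge1$ and $\beta>0$ there are $C<\infty$ and $\alpha\in(0,1)$, depending only on $N$ and $\beta$, such that the following holds.
\begin{enumerate}
\item[i)] For $t>0$, $P_t$ maps $L^1(q)$ into $C^{2,\alpha}(\Sigma)\cap C^2_{Neu}$. For $t\le1$,
\[
t^{1/2}\|\nabla P_tf\|_\infty+t\,\|\nabla^2P_tf\|_\infty+t^{1+\alpha/2}[\nabla^2P_tf]_\alpha\le C\|f\|_\infty .
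\]
\item[ii)] For every Lipschitz function $f$, every $t>0$ and every $x\in\Sigma$,
\begin{equation}\label{grad}
|\nabla P_tf|(x)\le Ce^{-\lambda t}\,P_t|\nabla f|(x).
\end{equation}
In particular $\Lip(P_tf)\le Ce^{-\lambda t}\Lip(f)$. In neither estimate can $\lambda$ be replaced by a larger number.
\item[iii)] We have $8\delta\le\lambda\le12\delta$, and $8$ and $12$ are the best constants valid for all $N$ and $\beta$.
\end{enumerate}
\end{theorem}

One would like to remove the prefactor, as in \eqref{old}, or at least to bound it as $N\to\infty$ with $\beta$ fixed. In the attractive case both are impossible. Let $\|P_t\|_{\Lip}=\sup\{\Lip(P_tf):\Lip(f)\le1\}$.

\begin{theorem}\label{prefactor}
\begin{enumerate}
\item[i)] Let $\kappa\in\R$. Then $\|P_t\|_{\Lip}\le e^{-\kappa t}$ for all $t>0$ if and only if $\delta\ge1$ and $\kappa\le8(\delta-1)/N$.
\item[ii)] There is an absolute constant $c>0$ such that for all $N$ and all $\delta<1$
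\[
\liminf_{t\downarrow0}\|P_t\|_{\Lip}\ge c\sqrt{\log\min(N,1/\delta)} .
\]
\end{enumerate}
\end{theorem}

So the best constant in \eqref{old} is $k_N=8/N$. For fixed $\beta$ the accelerated rate $N\lambda$ stays between $4\beta$ and $12\beta$, whereas $C$ grows at least like $\sqrt{\log N}$. We do not decide whether $C$ is bounded in $N$ for fixed $\delta<1$, or whether $\|P_{Nt}\|_{\Lip}$ is bounded for fixed $\beta$ and fixed $t>0$.

Theorem~\ref{main} has the following consequences. The second one strengthens the Markov uniqueness proved in \cite{AvR09} for $\delta<2$.

\begin{corollary}\label{cor}
Let $N\ge1$ and $\beta>0$.
\begin{enumerate}
\item[i)] For all probability measures $\mu,\nu$ on $\Sigma$ and $1\le p\le\infty$, the Wasserstein distances satisfy $W_p(\mu P_t,\nu P_t)\le Ce^{-\lambda t}W_p(\mu,\nu)$.
\item[ii)] $L$ maps $C^2_{Neu}$ into $C(\Sigma)$, and $C^2_{Neu}$ is a core for the generator of $(P_t)$ in $C(\Sigma)$ and in $L^p(q)$, $1\le p<\infty$. In particular $(L,C^2_{Neu})$ is essentially self-adjoint, and its martingale problem is well posed for every initial law.
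\end{enumerate}
\end{corollary}

The closest earlier results concern either a simpler geometry or no weight. Derivative formulae for a single Bessel process of any positive dimension are due to Elad Altman \cite{EA}. Parabolic Schauder estimates for a weight degenerating on one hyperplane are in \cite{AFV}. Cora, Fioravanti, Pagliarin and Vita \cite{CFPV} treat elliptic equations with monomial weights on mutually \emph{orthogonal} hyperplanes, an assumption which fails for $\Sigma$ as soon as $N\ge2$. Edelen and Li \cite{EL} obtain $C^2$ regularity for the unweighted Neumann problem in non-obtuse polyhedra from sharp eigenvalue bounds. For Dyson Brownian motion, a failure of curvature bounds akin to Theorem~\ref{prefactor}~i) was found by Suzuki and Tashiro \cite{ST}. A lower bound for $\lambda$ of order $\delta$ already follows by comparison with the Wright--Fisher operator, cf.\ the work of D\"oring and Stannat \cite{DS} on the Wasserstein diffusion.

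\medskip
\textit{Strategy of proof.} There are three steps. First, the dihedral angles of $\Sigma$ are not obtuse. As a result the weighted Gaussian measure on a tangent cone is log-concave in the coordinates $\log y_i$, whatever the sign of $\delta-1$. The Brascamp--Lieb inequality then determines the Ornstein--Uhlenbeck spectrum up to the eigenvalue $2$. Such changes of variables on an orthant are familiar in convex geometry \cite{CFM,Kl,CKLR}. Second, this spectral information gives a Liouville theorem, and a blow-up argument in the manner of Simon \cite{Si}, as also used in \cite{CFPV}, gives $C^{2,\alpha}$ estimates. Third, we pass from local estimates to \eqref{grad}. The usual comparison of Gaussian bounds, cf.\ \cite{CJKS}, would put $P_{Ct}$ on the right hand side. To keep $P_t$ we show that the bridges of $X$ stay close to straight lines on all dyadic scales. The statements on constants are proved in the last section.

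\section{Dirichlet Form and Heat Kernel Bounds}

Until the end of Section~\ref{secgrad}, $c$ and $C$ denote positive constants that depend only on $N$ and $\delta$, and $\asymp$ means comparable up to such constants. The form $\E$ is regular and strongly local \cite[Section 2]{AvR09}. Its domain contains the Lipschitz functions, and its intrinsic metric is Euclidean because $\Sigma$ is convex. Put
\[
B(x,r)=\{z\in\Sigma:|z-x|<r\},\quad V(x,r)=q(B(x,r)),\quad Q_r(x)=(-r^2,0]\times B(x,r).
\]
Any $N$ of the vectors $a_0,\dots,a_N$ are linearly independent, and
\begin{equation}\label{acute}
\la a_i,a_j\ra\le0\qquad\text{for }i\ne j.
\end{equation}

\begin{lemma}\label{vdpi}
For $r\le1$ we have $V(x,r)\asymp r^N\prod_i(y_i(x)+r)^{\delta-1}$, so $q$ is doubling. For $p=1,2$, all $r>0$ and Lipschitz $f$ with $q$-mean $\bar f$ on $B(x,r)$,
\begin{equation}\label{PI}
\int_{B(x,r)}|f-\bar f|^p\,dq\le Cr^p\int_{B(x,Cr)}|\nabla f|^p\,dq .
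\end{equation}
\end{lemma}

\begin{proof}
One gap of $x$ is at least $1/(N+1)$. Use the other $N$ gaps as coordinates. In a neighborhood of $x$ of fixed size, $\Sigma$ becomes an orthant and $q$ is comparable to a product of the weights $w(s)=s^{\delta-1}$. Small balls are comparable to products of intervals, which gives the volume estimate. If $J\subset[0,\infty)$ is an interval and $s_0$ is the endpoint at which $w$ is largest, then H\"older's inequality, Fubini's theorem and the monotonicity of $w$ give
\[
\int_J|f-f(s_0)|^pw\,ds\le|J|^p\int_J|f'|^pw\,ds .
\]
Tensorization yields \eqref{PI} for small $r$. Larger radii follow by covering $\Sigma$ with finitely many overlapping small balls.
\end{proof}

A \emph{solution with source $g=g(x)$} in a cylinder is a continuous function $u$, locally in $L^2(dt;D(\E))$, such that
\[
\iint\bigl(u\,\partial_t\varphi-\la\nabla u,\nabla\varphi\ra+g\varphi\bigr)\,dq\,dt=0
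\]
for all smooth $\varphi$ with compact support in the interior of the cylinder relative to $\R\times\Sigma$. The test functions need not vanish on $\partial\Sigma$. If no source is mentioned, then $g=0$. By Sturm's theory \cite{St2,St3}, Lemma~\ref{vdpi} has three consequences. Bounded solutions in $Q_r(x)$ satisfy a scale invariant H\"older estimate in $Q_{r/2}(x)$. Nonnegative solutions on $(0,\infty)\times\Sigma$ satisfy
\begin{equation}\label{harnack}
u(s,x)\le u(t,z)\exp\Bigl(C+C\frac{|x-z|^2}{t-s}\Bigr),\qquad t/2\le s<t .
\end{equation}
Finally, $P_t$ has a continuous, positive, symmetric density $p_t$ with respect to $q$, and
\begin{equation}\label{upper}
p_t(x,z)\le\frac{C(1+A)^C}{V(x,\sqrt t)}\,e^{-A/4},\qquad A=\frac{|x-z|^2}t .
\end{equation}
We need a lower bound with the same constant $1/4$.

\begin{lemma}\label{gauss}
For $t\le1$, $x,z\in\Sigma$ and $A=|x-z|^2/t$,
\[
\Bigl|\log\bigl(V(x,\sqrt t)\,p_t(x,z)\bigr)+\frac A4\Bigr|\le C(1+\sqrt A).
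\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{upper}. Let $o$ be the barycenter of $\Sigma$, $x'=x+\sqrt t(o-x)$ and $z'=z+\sqrt t(o-z)$. Then $|x'-z'|\le|x-z|$, and all gaps are at least $c\sqrt t$ on the $c\sqrt t$-neighborhood $U$ of the segment $[x',z']$. On $U$ we have $q^{1/2}Lq^{-1/2}=\Delta-q^{-1/2}\Delta(q^{1/2})$, and the potential is bounded in absolute value by $C/t$. A Brownian bridge from $x'$ to $z'$ of duration $s\in[t/2,t]$ stays in $U$ with probability at least $c$. Killing on $\partial U$ and using the Feynman--Kac formula and Lemma~\ref{vdpi}, we get
\[
p_s(x',z')\ge\frac{c\,e^{-|x-z|^2/4s}}{t^{N/2}\sqrt{q(x')q(z')}}\ge\frac{c\,(1+A)^{-C}}{V(x,\sqrt t)}\,e^{-|x-z|^2/4s}.
\]
Take $s=(1-2\eps)t$ with $\eps=1/(4+4\sqrt A)$. Then $|x-z|^2/4s\le A/4+\eps A$. Applying \eqref{harnack} once in each variable gives $p_t(x,z)\ge e^{-C/\eps}p_s(x',z')$, and the claim follows.
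\end{proof}

\section{Boundary Regularity}

The aim of this section is the following local estimate. Applied to $P_tf$, which is bounded for $f\in L^1(q)$ by \eqref{upper}, it gives Theorem~\ref{main}~i).

\begin{proposition}\label{schauder}
There is $\alpha\in(0,1)$ with the following property. Let $u$ be a bounded solution in $Q_R(x)$, where $x\in\Sigma$ and $R\le1$. Then on $B(x,R/2)$ the function $v=u(0,\cdot)$ is of class $C^{2,\alpha}$, satisfies $\la a_i,\nabla v\ra=0$ where $y_i=0$, and
\[
R\|\nabla v\|_\infty+R^2\|\nabla^2v\|_\infty+R^{2+\alpha}[\nabla^2v]_\alpha\le C\sup_{Q_R(x)}|u| .
\]
\end{proposition}

\subsection{Liouville Property of the Tangent Cones}

For a proper, possibly empty, subset $I$ of $\{0,\dots,N\}$ let
\[
K_I=\{x\in\R^N:\la a_i,x\ra\ge0\text{ for }i\in I\},\qquad m_I(dx)=\prod_{i\in I}\la a_i,x\ra^{\delta-1}dx ,
\]
and let $L_I=\Delta+(\delta-1)\sum_{i\in I}\la a_i,x\ra^{-1}\la a_i,\nabla\ra$. Solutions on $(K_I,m_I)$ are defined as on $(\Sigma,q)$. Let $\mathcal N_I$ be the space of polynomials $p$ of degree at most $2$ such that $\la a_i,\nabla p\ra$ vanishes on $a_i^\perp$ for all $i\in I$. It is invariant under dilations, and $L_Ip$ is constant for $p\in\mathcal N_I$.

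Let $\gamma_I$ be the probability measure on $K_I$ proportional to $e^{-|x|^2/2}m_I$. Let $H_I=-L_I+\la x,\nabla\ra$ be the self-adjoint operator given by the closure of $\int|\nabla f|^2d\gamma_I$, $f\in C_c^\infty(\R^N)$.

\begin{lemma}\label{OU}
The spectrum of $H_I$ is discrete, and every eigenfunction with eigenvalue at most $2$ belongs to $\mathcal N_I$.
\end{lemma}

\begin{proof}
Join $i,j\in I$ if $\la a_i,a_j\ra\ne0$. The connected components $J$ of this graph span mutually orthogonal subspaces $E_J$. Hence $\gamma_I$ is a product, with one factor on each $E_J$ and a standard Gaussian on the orthogonal complement. The Gaussian factor has as eigenfunctions the Hermite polynomials, with eigenvalue equal to the degree. Eigenvalues add under products. So it suffices to show that the factor $\gamma$ on $E_J$ has discrete spectrum, and that its only nonconstant eigenfunctions with eigenvalue at most $2$ are the multiples of $|x|^2-|J|\delta$, which have eigenvalue $2$.

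Integration by parts along the radial field gives
\[
\int|x|^2f^2\,d\gamma=\int\bigl(|J|\delta f^2+2f\la x,\nabla f\ra\bigr)d\gamma,
\]
so $\int|x|^2f^2d\gamma\le2|J|\delta\int f^2d\gamma+4\int|\nabla f|^2d\gamma$. Together with the Poincar\'e inequality on small boxes from the proof of Lemma~\ref{vdpi}, this shows that the form domain embeds compactly in $L^2(\gamma)$.

The Gram matrix $(\la a_i,a_j\ra)_{i,j\in J}$ is positive definite. By \eqref{acute} it is a positive multiple of $\mathrm{Id}-B$, where $B$ is irreducible, has nonnegative entries and has norm less than one. By the Neumann series, its inverse $G$ has strictly positive entries. In the coordinates $y_i=\la a_i,x\ra$ on $E_J$ we have $|x|^2=\sum G_{ij}y_iy_j$. In the coordinates $s_i=\log y_i$, the density of $\gamma$ on $\R^J$ is therefore proportional to $e^{-\Phi}$, where
\[
\Phi(s)=\frac12\sum_{i,j}G_{ij}e^{s_i+s_j}-\delta\sum_is_i .
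\]
Note that $\delta$ appears only in the linear term. A tangent vector $v$ in these coordinates corresponds to the vector $\xi\in E_J$ with $\la a_i,\xi\ra=y_iv_i$, and
\[
\Phi''(v,v)=\frac12\sum_{i,j}G_{ij}y_iy_j(v_i+v_j)^2=2|\xi|^2+D_x(\xi),\qquad
D_x(\xi)=\frac12\sum_{i,j}G_{ij}y_iy_j(v_i-v_j)^2 .
\]
Here $D_x(\xi)\ge0$, with equality only if $\xi$ is parallel to $x$.

Let $f$ be a nonconstant eigenfunction. It is smooth in the open cone. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} states that $\Var_\gamma f\le\int\la(\Phi'')^{-1}\nabla_sf,\nabla_sf\ra d\gamma$, that is,
\begin{align*}
\Var_\gamma f&\le\int\max_\xi\bigl\{2\la\nabla f,\xi\ra-2|\xi|^2-D_x(\xi)\bigr\}d\gamma\\
&=\frac12\int|\nabla f|^2d\gamma-\int\min_\xi\bigl\{2|\xi-\tfrac12\nabla f|^2+D_x(\xi)\bigr\}d\gamma .
\end{align*}
So the eigenvalue is at least $2$. If it equals $2$, then $D_x(\nabla f)=0$ throughout the open cone, and $f$ is radial. The variable $|x|^2/2$ has a Gamma law with parameter $|J|\delta/2$. The Laguerre polynomials in this variable are eigenfunctions with eigenvalues $0,2,4,\dots$, and they are complete among radial functions. Hence $f$ is a multiple of $|x|^2-|J|\delta$.
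\end{proof}

We now fix $\alpha\in(0,1)$ such that none of the finitely many $H_I$ has an eigenvalue in $(2,2+\alpha]$.

\begin{lemma}\label{liouville}
Let $u$ be a solution on $(-\infty,0]\times K_I$ such that $|u(t,x)|/(1+|x|^2+|t|)^{1+\alpha/2}$ is bounded. Then $u=p+tL_Ip$ for some $p\in\mathcal N_I$.
\end{lemma}

\begin{proof}
Since $m_I$ is homogeneous, $U(s,x)=u(-e^{-2s}/2,e^{-s}x)$ is a local weak solution of $\partial_sU=L_IU-\la x,\nabla U\ra$ for $s\in\R$. By Caccioppoli's inequality its local energy grows at most polynomially in $x$. Cutting off at infinity, we see that $U$ is locally square integrable in $s$ with values in the form domain of $H_I$, and that it solves $\partial_sU=-H_IU$. The coefficient of $U(s)$ along an eigenfunction with eigenvalue $\mu$ is therefore a multiple of $e^{-\mu s}$. As $\|U(s)\|_{L^2(\gamma_I)}=O(e^{-(2+\alpha)s})$ for $s\to-\infty$, this coefficient vanishes if $\mu>2+\alpha$. By Lemma~\ref{OU}, $u(t,\cdot)\in\mathcal N_I$ for all $t$. Then $\partial_tu=L_Iu$ does not depend on $x$, and the claim follows.
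\end{proof}

\subsection{Regularity on the Simplex}

In this subsection a \emph{polynomial} is a function $\pi(t,x)=p(x)+\mathrm{const}\cdot t$ with $\deg p\le2$, and $t$ is given degree $2$. For $r\le1$ the set $B(x,r)$ contains a Euclidean ball of radius $cr$. Hence the Taylor coefficients of $\pi$ at $(0,x)$ of degree $k$ are bounded by $Cr^{-k}\sup_{Q_r(x)}|\pi|$. We use this repeatedly. For a solution $u$ in $Q_R(x)$ with Lipschitz source $g$ put
\[
M_R(x;u,g)=\sup_{Q_R(x)}|u|+R^2\sup_{B(x,R)}|g|+R^3\Lip(g|_{B(x,R)}).
\]
We look for a polynomial $\pi$ with
\begin{equation}\label{expansion}
\sup_{Q_r(x)}|u-\pi|\le C(r/R)^{2+\alpha}M_R(x;u,g),\qquad0<r\le R .
\end{equation}
We first find it when every face of $\Sigma$ either contains $x$ or is far from $x$.

\begin{lemma}\label{oneface}
Let $I=\{i:y_i(x)=0\}$ and assume $y_j(x)\ge2R$ for $j\notin I$. Then \eqref{expansion} holds for a polynomial $\pi$ such that $\pi(0,x+\cdot)\in\mathcal N_I$ and $\partial_t\pi=L\pi+g$ at the point $x$.
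\end{lemma}

\begin{proof}
Translate and rescale so that the center is $0$, $R=1$ and $M_R\le1$. After subtracting $tg(0)$ from $u$ we have $|u|\le1$, $g(0)=0$ and $\Lip(g)\le1$. In the unit ball the domain is $K_I$ and the measure is a multiple of $e^\psi m_I$, where $\psi(0)=0$ and $\|\psi\|_{C^2}\le C$. Thus $L=L_I+\la b,\nabla\ra$ with $b=\nabla\psi$. Consider the linear space
\[
\mathcal P=\bigl\{p+t\bigl(L_Ip+\la b(0),\nabla p(0)\ra\bigr):\ p\in\mathcal N_I\bigr\}.
\]
For $\pi\in\mathcal P$, integration by parts shows that $u-\pi$ is a solution with source
\begin{equation}\label{source}
g+L\pi-\partial_t\pi=g+\la b,\nabla\pi\ra-\la b(0),\nabla\pi(0)\ra .
\end{equation}
For dyadic $r\le1$ let $e(r)=\min_{\pi\in\mathcal P}\sup_{Q_r}|u-\pi|$, attained at $\pi_r$. If $e(r)\le\theta r^{2+\alpha}$ and $e(2r)\le\theta(2r)^{2+\alpha}$, then
\begin{equation}\label{telescope}
\text{the coefficients of $\pi_r-\pi_{2r}$ of degree $k$ are bounded by }C\theta r^{2+\alpha-k}.
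\end{equation}
So it suffices to prove $e(r)\le Cr^{2+\alpha}$ for all dyadic $r$, since then $\pi=\lim_{r\to0}\pi_r$ exists and has the required properties.

Suppose there is no such $C$. Then there are data $(u_n,g_n,\psi_n)$ as above, all with the same $I$, and dyadic numbers $r_n$ such that
\[
\theta_n:=r_n^{-2-\alpha}e_n(r_n)=\max\{r^{-2-\alpha}e_n(r):r_n\le r\le1,\ r\text{ dyadic}\}\to\infty .
\]
Since $e_n\le1$, we have $r_n\to0$. Let $\pi^n\in\mathcal P_n$ be the minimizer at scale $r_n$, and put
\[
v_n(t,z)=\frac{(u_n-\pi^n)(r_n^2t,r_nz)}{\theta_nr_n^{2+\alpha}} .
\]
Summing \eqref{telescope} shows that the coefficients of $\pi^n$ are bounded by $C\theta_n$, and that $|v_n|\le C\rho^{2+\alpha}$ on $Q_\rho$ for $1\le\rho\le1/r_n$. The function $v_n$ is a solution for the measure $e^{\psi_n(r_nz)}m_I(dz)$. By \eqref{source}, its source is bounded by $Cr_n^{1-\alpha}|z|$.

Fix $\rho$. By Duhamel's formula for the semigroup killed outside the ball of radius $\rho$, the function $v_n$ differs on $Q_\rho$ by at most $C\rho^3r_n^{1-\alpha}$ from a solution without source. The H\"older estimate therefore gives a subsequence converging locally uniformly on $(-\infty,0]\times K_I$ to some $v$. By Caccioppoli's inequality the gradients converge weakly in $L^2_{loc}(dt\,dm_I)$, so $v$ is a solution for $m_I$. By Lemma~\ref{liouville}, $v=p+tL_Ip$ with $p\in\mathcal N_I$. The polynomial
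\[
\pi^n(t,z)+\theta_nr_n^{2+\alpha}\Bigl[p(z/r_n)+r_n^{-2}t\bigl(L_Ip+r_n\la b_n(0),\nabla p(0)\ra\bigr)\Bigr]
\]
belongs to $\mathcal P_n$. Using it in the definition of $e_n(r_n)$ gives $1\le\sup_{Q_1}|v_n-v|+O(r_n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{schauder}]
By a covering argument we may assume $R\le1/(2N+2)$. Then $I=\{i:y_i(x)<2R\}$ is a proper subset of $\{0,\dots,N\}$. We prove \eqref{expansion} for all $x$, all such $R$ and all Lipschitz sources, by induction on $|I|$. Rescale so that $R=1$ and $M_R\le1$. Let $h=\max_{i\in I}y_i(x)$, with $h=0$ if $I$ is empty.

If $h=0$, Lemma~\ref{oneface} applies. If $h>0$, the set $\{i:y_i(x)<h\}$ is strictly smaller than $I$, so the induction hypothesis applies in $Q_{h/2}(x)$. This settles the case $h\ge\eps$, for any fixed $\eps>0$.

Let $0<h<\eps$, and let $z$ be the orthogonal projection of $x$ onto $\{y_i=0\text{ for }i\in I\}$. Then $|x-z|\le C_0h$, and we choose $\eps=1/(4C_0+4)$. Since $|a_j|\le\sqrt2$, we have $y_j(z)\ge1$ for $j\notin I$. So Lemma~\ref{oneface} applies in $Q_{1/2}(z)\subset Q_1(x)$. It yields a polynomial $\pi$ with bounded coefficients and
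\begin{equation}\label{large}
\sup_{Q_r(x)}|u-\pi|\le Cr^{2+\alpha},\qquad h/2\le r\le1 .
\end{equation}
In $Q_{1/2}(z)$, the function $u-\pi$ is a solution whose source $\tilde g=g+L\pi-\partial_t\pi$ vanishes at $z$ and satisfies $\Lip(\tilde g)\le C$. Hence $M_{h/2}(x;u-\pi,\tilde g)\le Ch^{2+\alpha}$. By the induction hypothesis there is a polynomial $\pi'$ with $|u-\pi-\pi'|\le Cr^{2+\alpha}$ on $Q_r(x)$ for $r\le h/2$. In particular $|\pi'|\le Ch^{2+\alpha}$ on $Q_{h/2}(x)$, and so $|\pi'|\le Ch^\alpha r^2$ on $Q_r(x)$ for $r\ge h/2$. Together with \eqref{large}, this proves \eqref{expansion} for $\pi+\pi'$.

Now let $g=0$ and apply \eqref{expansion}, with radius $R/2$, at each point of $B(x,R/2)$. Compare the polynomials at two points at distance $d\le R/4$ on a ball of radius $d$ around one of them. Their spatial derivatives of order $k\le2$ differ there by at most $Cd^{2+\alpha-k}R^{-2-\alpha}\sup|u|$. This gives $v\in C^{2,\alpha}$ with the stated bound, the polynomials at $t=0$ being the Taylor polynomials of $v$. The boundary condition follows from Lemma~\ref{oneface}, applied at a boundary point with a small radius.
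\end{proof}

\section{Gradient Estimate}\label{secgrad}

Since $p_t$ is bounded, $p_t(x,z)=\sum_ke^{-\lambda_kt}\phi_k(x)\phi_k(z)$ with orthonormal eigenfunctions $\phi_k$, and $\sum_ke^{-\lambda_kt}<\infty$ for all $t>0$. Proposition~\ref{schauder} and \eqref{upper} give $\|\phi_k\|_{C^2}\le C_\eps e^{\eps\lambda_k}$ for every $\eps>0$. Hence the series may be differentiated term by term. In particular $\nabla_x\nabla_zp_t$ is continuous, and $\nabla_zp_t(x,z)$ is a solution in $(t,x)$. The main step toward \eqref{grad} is the following bound.

\begin{proposition}\label{mixed}
If $t\le1/2$ and $|x-z|\ge2\sqrt t$, then
\[
\int_0^t|\nabla_x\nabla_zp_s(x,z)|\,ds\le Cp_t(x,z).
\]
\end{proposition}

\subsection{Time Dependence of the Heat Kernel}

Fix $x\ne z$, and put $d=|x-z|$ and $h(A)=p_{d^2/A}(x,z)$. Lemma~\ref{gauss} determines $h(A)$ only up to a factor $e^{C\sqrt A}$. The next lemma removes this error from the ratios that we need.

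\begin{lemma}\label{bridge}
For $A\ge\max(1,d^2)$ we have $h(A)\le Ch(A+1)$ and $\int_A^\infty h\le Ch(A)$.
\end{lemma}

\begin{proof}
Let $M\ge2$ be a constant to be chosen below. If $A\le4M^2$, then $h(A)$, $h(A+1)$ and $\int_A^\infty h$ are all comparable to $1/V(x,d)$, by Lemma~\ref{gauss} and doubling. For $A\ge4M^2$ we shall find
\begin{equation}\label{step}
A'\in[A+1,A+2M^2]\quad\text{with}\quad c\,h(A)\le h(A')\le\tfrac12h(A).
\end{equation}
This suffices. Indeed, \eqref{harnack} gives $h(A_2)\le Ch(A_1)$ for $A_1\le A_2\le2A_1$. So the lower bound in \eqref{step} implies the first claim, and iterating the upper bound gives the second.

Let $t=d^2/A$ and $t_j=2^{-j}t$. Define a Markov chain with $Z_0=z$ by letting $Z_{j+1}$, given $Z_j$, have the $q$-density
\begin{equation}\label{midpoint}
w\mapsto\frac{p_{t_j/2}(x,w)\,p_{t_j/2}(w,Z_j)}{p_{t_j}(x,Z_j)} .
\end{equation}
This is the bridge from $x$ to $z$, observed at the times $t_j$. By the semigroup property, $Z_j$ has the density $p_{t_j}(x,\cdot)p_{t-t_j}(\cdot,z)/p_t(x,z)$ for $j\ge1$.

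Put $\rho_j=|Z_j-x|/\sqrt{t_j}$ and $\zeta(w)=|w-\frac12(x+Z_j)|/\sqrt{t_j}$. The parallelogram law gives
\[
\frac{|x-w|^2+|w-Z_j|^2}{2t_j}-\frac{|x-Z_j|^2}{4t_j}=\zeta(w)^2 .
\]
By Lemma~\ref{gauss}, the density \eqref{midpoint} is therefore at most $V(w,\sqrt{t_j})^{-1}\exp(-\zeta^2+C(1+\rho_j+\zeta))$. Doubling implies $\int V(w,\sqrt{t_j})^{-1}e^{-\zeta^2/4}q(dw)\le C$. Hence $\Ex[e^{\zeta(Z_{j+1})^2/2}\,|\,Z_j]\le e^{C(1+\rho_j)}$, and by Jensen's inequality
\[
\Ex[\zeta(Z_{j+1})\,|\,Z_j]\le C\sqrt{1+\rho_j}.
\]
Let $m_j=2^{-j/2}\sqrt A$ and $e_j=\Ex|\rho_j-m_j|$. Since $|\rho_{j+1}-\rho_j/\sqrt2|\le\sqrt2\,\zeta(Z_{j+1})$,
\[
e_{j+1}\le\frac{e_j}{\sqrt2}+C\sqrt{1+m_j+e_j}\le\frac34e_j+C\sqrt{1+m_j}.
\]
As $e_0=0$ and $\frac34\cdot2^{1/4}<1$, induction gives $e_j\le C\sqrt{1+m_j}$ for all $j$.

Choose $j\ge1$ with $M\le m_j<\sqrt2M$. Then $M/2\le\rho_j\le2M$ with probability at least $1-CM^{-1/2}$. By the semigroup property,
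\[
\frac{p_{t-t_j/2}(x,z)}{p_t(x,z)}=\Ex\Bigl[\frac{p_{t_j/2}(x,Z_j)}{p_{t_j}(x,Z_j)}\Bigr].
\]
By Lemma~\ref{gauss}, the quotient in the expectation lies between $ce^{-\rho_j^2}$ and $Ce^{-\rho_j^2/8}$. So the expectation lies between $ce^{-4M^2}(1-CM^{-1/2})$ and $C(e^{-M^2/32}+M^{-1/2})$, with constants independent of $M$. Fix $M$ so large that the first number is positive and the second is at most $1/2$. Then \eqref{step} holds for $A'=d^2/(t-t_j/2)=A/(1-m_j^2/(2A))$, because $M^2/2\le A'-A\le4M^2/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mixed}]
Let $s\le t$, $A=d^2/s\ge4$ and $r^2=s/(2A)$. Applying Proposition~\ref{schauder} in each variable gives
\[
|\nabla_x\nabla_zp_s(x,z)|\le Cr^{-2}\sup\bigl\{p_{s'}(x',z'):\ s-2r^2<s'\le s,\ x'\in B(x,r),\ z'\in B(z,r)\bigr\}.
\]
The time $d^2/(A-1)$ lies between $s+2r^2$ and $4s/3$. By \eqref{harnack} the supremum is at most $Ch(A-1)$, and by Lemma~\ref{bridge} this is at most $Ch(A)$. Since $A\,ds/s=-dA$, a second use of Lemma~\ref{bridge} gives
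\[
\int_0^t|\nabla_x\nabla_zp_s(x,z)|\,ds\le C\int_{d^2/t}^\infty h(A)\,dA\le Cp_t(x,z).\qedhere
\]
\end{proof}

\subsection{Gradient Estimate for the Semigroup}

\begin{proof}[Proof of Theorem~\ref{main}~ii)]
First let $t\le1/2$. Proposition~\ref{schauder} and \eqref{upper} give, for $s\le1$,
\begin{equation}\label{gradp}
|\nabla_xp_s(x,z)|\le\frac{C}{\sqrt s\,V(x,\sqrt s)}\,e^{-|x-z|^2/10s}.
\end{equation}
Fix $x$. We may assume that $f$ has mean zero on $B=B(x,3\sqrt t)$. By \eqref{PI} with $p=1$ and Lemma~\ref{gauss},
\begin{equation}\label{near}
\frac1{\sqrt t\,V(x,\sqrt t)}\int_B|f|\,dq\le CP_t|\nabla f|(x).
\end{equation}
Let $0\le\chi\le1$ be equal to $1$ on $B(x,2\sqrt t)$ and to $0$ outside $B$, with $\Lip(\chi)\le t^{-1/2}$. Write $f=f_1+f_2$ with $f_1=\chi f$. By \eqref{gradp} and \eqref{near}, $|\nabla P_tf_1|(x)\le CP_t|\nabla f|(x)$. Next, $\partial_sP_sf_2(x)=-\E(p_s(x,\cdot),f_2)$, so for $0<\eps<t$
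\[
\nabla P_tf_2(x)=\nabla P_\eps f_2(x)-\int_\eps^t\!\int_\Sigma\nabla_x\nabla_zp_s(x,z)\,\nabla f_2(z)\,q(dz)\,ds .
\]
Since $f_2$ vanishes on $B(x,2\sqrt t)$, the first term tends to zero with $\eps$ by \eqref{gradp}, and Proposition~\ref{mixed} applies to the second. Using \eqref{upper} and \eqref{near} we get
\[
|\nabla P_tf_2|(x)\le CP_t|\nabla f_2|(x)\le CP_t\bigl(|\nabla f|+t^{-1/2}1_B|f|\bigr)(x)\le CP_t|\nabla f|(x).
\]

Now let $t\ge1/2$ and $\int f\,dq=0$. The operator $P_{1/4}$ is bounded from $L^1$ to $L^2$ and from $L^2$ to $C^1$. With \eqref{PI} on all of $\Sigma$ this gives
\[
\|\nabla P_tf\|_\infty\le Ce^{-\lambda t}\|f\|_{L^1}\le Ce^{-\lambda t}\int|\nabla f|\,dq\le Ce^{-\lambda t}P_t|\nabla f|(x).
\]
In the last step we used $p_t\ge\min p_{1/2}>0$. Finally, an eigenfunction $\phi$ with eigenvalue $\lambda$ is Lipschitz by part i), and $\Lip(P_t\phi)=e^{-\lambda t}\Lip(\phi)$. So the rate is optimal.
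\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
i) We use Kuwada's duality \cite[Theorem 2.2]{Ku}. On a compact length space with a doubling measure and a Poincar\'e inequality, let $P$ be a Markov kernel with a continuous density. Then the estimate $|\nabla Pf|\le KP|\nabla f|$ for Lipschitz $f$ implies $W_p(\mu P,\nu P)\le KW_p(\mu,\nu)$ for all $p\in[1,\infty]$.

ii) Let $f\in C^2_{Neu}$. The function $g=\la a_i,\nabla f\ra$ is $C^1$ and vanishes on the face $\{y_i=0\}$. Let $e$ be an edge vector leading from this face to the opposite vertex. Then $x-y_i(x)e$ lies in the face, so $g(x)/y_i(x)=\int_0^1\la e,\nabla g(x-sy_i(x)e)\ra ds$. Thus $Lf$ extends continuously to $\Sigma$. Since the $L^2$-generator extends $L$, we have $P_tf-f=\int_0^tP_sLf\,ds$ everywhere on $\Sigma$. The semigroup is strongly continuous on $C(\Sigma)$ by \eqref{upper}, so $C^2_{Neu}$ lies in the domain of the generator in each of the spaces considered. By Theorem~\ref{main}~i) it is dense and invariant under $(P_t)$, hence a core. The martingale problem for a core of a Feller generator is well posed \cite[Chapter 4, Theorems 2.7 and 4.1]{EK}.
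\end{proof}

\section{Optimal Constants}

\subsection{The Rate}

Let $\varphi(s)=s(1-s)$. In this subsection $\Ex$ denotes expectation under $q$. The lower bound for $\lambda$ comes from a weighted inequality.

\begin{proposition}\label{weighted}
For all $N\ge1$, $\delta>0$ and $f\in C^1(\Sigma)$,
\[
\Var_qf\le\frac1{2\delta}\sum_{i=1}^N\Ex\bigl[\varphi(x^i)(\partial_if)^2\bigr].
\]
\end{proposition}

\begin{proof}
Let $n_i=N+1-i$. Under $q$ we have $x^i=x^{i-1}+(1-x^{i-1})B_i$, with independent $B_i$ of law $\mathrm{Beta}(\delta,n_i\delta)$. Let $\F_i=\sigma(x^1,\dots,x^i)$, $f_i=\Ex[f|\F_i]$ and $u_i=\partial_if_i$. Differentiating under the expectation gives
\[
u_i=v_i+w_i,\qquad v_i=\Ex[\partial_if\,|\,\F_i],\qquad w_i=\Ex[(1-B_{i+1})u_{i+1}\,|\,\F_i],\qquad w_N=0 .
\]
Put
\[
S_i=\frac{\Ex[\varphi(x^i)u_i^2]}{n_i+1}\quad(1\le i\le N),\qquad T_i=\frac{\Ex[\varphi(x^i)w_i^2]}{n_i-1}\quad(1\le i<N),\qquad T_0=T_N=0 .
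\]
The Jacobi operator for the law $\mathrm{Beta}(a,b)$ has the eigenvalues $k(k+a+b-1)$, $k\ge0$, so $(a+b)\Var g(B)\le\Ex[\varphi(B)g'(B)^2]$. Applied conditionally on $\F_{i-1}$, this gives
\[
\delta\,\Ex(f_i-f_{i-1})^2\le\frac{\Ex[(x^i-x^{i-1})(1-x^i)u_i^2]}{n_i+1}=S_i-\frac{\Ex[x^{i-1}(1-x^i)u_i^2]}{n_i+1}\le S_i-T_{i-1}.
\]
The last step is trivial for $i=1$. For $i\ge2$ it follows from the Cauchy--Schwarz inequality $w_{i-1}^2\le\frac{n_i}{n_i+1}\Ex[(1-B_i)u_i^2|\F_{i-1}]$. Moreover, $u_i^2/(n_i+1)\le v_i^2/2+w_i^2/(n_i-1)$ for $i<N$, and $u_N=v_N$. Hence
\[
S_i\le\tfrac12\Ex[\varphi(x^i)(\partial_if)^2]+T_i ,\qquad 1\le i\le N.
\]
On summing over $i$, the terms $T_i$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~iii)]
Since $\varphi\le1/4$, Proposition~\ref{weighted} gives $\lambda\ge8\delta$. For the upper bound let $F=\sum_i\bigl((x^i)^2/2-(x^i)^3/3\bigr)$. Then $F\in C^2_{Neu}$ and
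\[
LF=\sum_{i=1}^N(1-2x^i)+(\delta-1)\sum_{i=0}^N(1-x^i-x^{i+1})=\delta\sum_{i=1}^N(1-2x^i).
\]
By the spectral theorem,
\[
\lambda\sum_i\Ex\,\varphi(x^i)^2=\lambda\,\E(F,F)\le\|LF\|_{L^2}^2=-\E(F,LF)=2\delta\sum_i\Ex\,\varphi(x^i).
\]
The law of $x^i$ is $\mathrm{Beta}(i\delta,n_i\delta)$. With $\sigma_i=in_i\delta^2$ we get
\[
\Ex\,\varphi(x^i)=\frac{\sigma_i}{\beta(\beta+1)},\qquad\Ex\,\varphi(x^i)^2=\frac{\sigma_i(\sigma_i+\beta+1)}{\beta(\beta+1)(\beta+2)(\beta+3)},\qquad\frac{\sum_i\sigma_i^2}{\sum_i\sigma_i}=\frac{\beta^2+\delta^2}5 .
\]
Therefore
\[
\frac\lambda\delta\le\frac{10(\beta+2)(\beta+3)}{\beta^2+\delta^2+5\beta+5}<12 .
\]
For optimality take $N=1$, so that $\beta=2\delta$. As $\delta\to\infty$ the middle expression tends to $8$. For small $\delta$ we use $\Var_qf\le\frac14(\int_0^1|f'|)^2\le\frac14\E(f,f)\int_0^1q(x)^{-1}dx$. The last integral is the product of Beta functions $\mathrm B(\delta,\delta)\mathrm B(2-\delta,2-\delta)$, which is asymptotic to $1/(3\delta)$. Hence $\lambda/\delta\to12$ as $\delta\to0$.
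\end{proof}

\subsection{The Prefactor}

\begin{proof}[Proof of Theorem~\ref{prefactor}~i)]
For an interior point $x$ and a unit vector $\xi$, with $\xi^0=\xi^{N+1}=0$, let
\[
S(x,\xi)=\sum_{i=0}^N\frac{(\xi^{i+1}-\xi^i)^2}{y_i(x)^2}.
\]
This is the Hessian of $-\sum\log y_i$. By H\"older's inequality, $\sum y_i=1$ and the subadditivity of $s\mapsto s^{2/3}$,
\[
S(x,\xi)\ge\Bigl(\sum_i|\xi^{i+1}-\xi^i|^{2/3}\Bigr)^3\ge8\max_i|\xi^i|^2\ge\frac8N .
\]
Taking $\xi=N^{-1/2}(1,\dots,1)$ and $y_0,y_N\to1/2$ shows that $\inf S=8/N$. Clearly $\sup S=\infty$.

The proof of \eqref{old} in \cite[Section 3.2]{AvR09} uses $k_N$ only as a lower bound for $S$. So \eqref{old} holds with $k_N=8/N$ for $\delta\ge1$. Conversely, let $f=\la\xi,\cdot\ra$. By interior parabolic regularity, $P_tf$ is smooth up to $t=0$ in the interior of $\Sigma$, and
\[
\la\xi,\nabla P_tf(x)\ra=1+t\la\xi,\nabla Lf(x)\ra+o(t)=1-t(\delta-1)S(x,\xi)+o(t).
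\]
Thus $\|P_t\|_{\Lip}\le e^{-\kappa t}$ forces $\kappa\le(\delta-1)S(x,\xi)$ for all $x$ and $\xi$. This is the stated condition.
\end{proof}

For part ii) we start the system near a point where many disjoint pairs of particles collide. From now on $c$ and $C$ are absolute constants. Let $\mu_\theta$ be the law at time $1$ of the reflecting Bessel process with generator $\partial_r^2+(\delta-1)r^{-1}\partial_r$, started at $2\sqrt\theta$.

\begin{lemma}\label{bessel}
If $0<\delta\le\eps\le1$, then $W_2(\mu_1,\mu_{1+\eps})\ge c\,\eps\sqrt{\log(1/\eps)}$.
\end{lemma}

\begin{proof}
Under $\mu_\theta$, the variable $s=r^2/4$ has a Gamma law with parameter $\delta/2+K$, where $K$ is Poisson with mean $\theta$. So the distribution function $F_\theta(r)$ of $\mu_\theta$ satisfies
\[
\partial_rF_\theta=\frac r2e^{-\theta-s}\sum_{k\ge0}\frac{\theta^ks^{\delta/2+k-1}}{k!\,\Gamma(\delta/2+k)},\qquad
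-\partial_\theta F_\theta=e^{-\theta-s}\sum_{k\ge0}\frac{\theta^ks^{\delta/2+k}}{k!\,\Gamma(\delta/2+k+1)} .
\]
For $1\le\theta\le2$ and $\sqrt\delta\le r\le2$ we have $c\le s^{\delta/2}\le1$ and $s\,\Gamma(\delta/2)\ge c$. In this range, therefore, $cr\le\partial_rF_\theta\le Cr$ and $-\partial_\theta F_\theta\ge c$.

The optimal map from $\mu_1$ to $\mu_{1+\eps}$ is $T=F_{1+\eps}^{-1}\circ F_1$, and $T(r)\ge r$. For $\sqrt\eps\le r\le1$, either $T(r)\ge2$ or
\[
c\eps\le F_1(r)-F_{1+\eps}(r)=F_{1+\eps}(T(r))-F_{1+\eps}(r)\le C(T(r)^2-r^2).
\]
In both cases $T(r)-r\ge c\eps/r$. Hence $W_2(\mu_1,\mu_{1+\eps})^2\ge c\int_{\sqrt\eps}^1(\eps/r)^2\,r\,dr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prefactor}~ii)]
Let $\Lambda=\liminf_{t\downarrow0}\|P_t\|_{\Lip}$. We may assume $N\ge2$. Put $m=\lfloor N/2\rfloor$ and $r_j=y_{2j-1}/\sqrt2$ for $1\le j\le m$. The vectors $\nabla r_j$ are orthonormal. Choose $z\in\Sigma$ at which exactly these $m$ gaps vanish, and for small $t$ start $X$ at
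\[
x_t^\theta=z+2\sqrt{\theta t}\sum_j\nabla r_j .
\]
A smooth function of $r_1^2,\dots,r_m^2$, multiplied by a radial cutoff around $z$, belongs to $C^2_{Neu}$. Hence, until $X$ leaves a fixed neighborhood of $z$, the processes $Y_j(s)=r_j(X_{ts})^2/t$ are continuous semimartingales with drift $2\delta+O(\sqrt{tY_j})$ and covariations $8Y_j1_{\{j=k\}}\,ds$. The probability of leaving that neighborhood before time $t$ tends to zero with $t$. By tightness and uniqueness for the squared Bessel equation, the law of $(r_j(X_t)/\sqrt t)_{j\le m}$ converges to $\mu_\theta^{\otimes m}$. Its second moments stay bounded by \eqref{upper}.

For $r\in\R^m$ let $\nu_r$ be the empirical measure of its coordinates. The function
\[
f_t(x)=\sqrt{mt}\;W_2\bigl(\nu_{r(x)/\sqrt t},\mu_1\bigr)
\]
is $1$-Lipschitz, and $|x_t^{1+\eps}-x_t^1|\le\eps\sqrt{mt}$. Comparing $P_tf_t$ at these two points and letting $t\to0$ gives
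\[
\eps\Lambda\ge\int W_2(\nu_r,\mu_1)\,\mu_{1+\eps}^{\otimes m}(dr)-\int W_2(\nu_r,\mu_1)\,\mu_1^{\otimes m}(dr).
\]
For a law $\mu$ on $\R$ with sixth moment at most $C$, \cite[Theorem 1]{FG} gives $\int W_2(\nu_r,\mu)^2\mu^{\otimes m}(dr)\le Cm^{-1/2}$. This applies to $\mu_\theta$ for $\theta\le2$ and $\delta\le1$. Take $\eps=\max(\delta,m^{-1/4})$. The triangle inequality and Lemma~\ref{bessel} give
\[
\Lambda\ge c\sqrt{\log(1/\eps)}-C\ge c\sqrt{\log\min(N,1/\delta)}-C .
\]
Finally, $\Lambda\ge1$ because $P_tf\to f$ pointwise. So the additive constant can be absorbed into $c$.
\end{proof}

\end{document}
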